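\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\tstar}{t^{*}}
\newcommand{\decef}{Dec-EF\xspace}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\heads}{\mathsf{H}}
\newcommand{\tails}{\mathsf{T}}

\title{Decompositions of Envy-Free Random Assignments:\\ The Optimal Envy Probability Is $5/8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To implement an assignment matrix, one writes it as a lottery over deterministic assignments. Kawase,
Suksompong, Sumita and Yokoi asked whether a matrix that is envy-free under stochastic dominance
(SD-EF) always has such a decomposition in which no agent envies any given other agent with
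probability above $1/2$. Li, He and Li proved this for four agents, conjectured it for any number
$n$ of agents, and asked for any guarantee below $1$ that is independent of $n$. We determine the
best such guarantee: \emph{it is exactly $5/8$}. Every SD-EF matrix has an explicit decomposition,
defined without reference to the preferences, in which all envy probabilities are at most
$\frac58-\frac1{16n}$. Conversely, there are SD-EF and SD-efficient matrices for which every
decomposition has an envy probability of at least $\frac58-O((\log n/n)^{1/3})$, so the conjecture
is false. The same constant is the computational threshold. An exact decomposition with envy
probabilities at most $5/8$ can be found in expected polynomial time, whereas for every small
$\varepsilon>0$ it is NP-hard to distinguish SD-EF matrices with optimum at most $1/2$ from those
with optimum at least $5/8-\varepsilon$.
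\end{abstract}

\section{Introduction}

In the random assignment problem, $n$ agents rank $n$ objects, and a rule specifies the probability
$P_{io}$ with which agent $i$ obtains object $o$. The usual fairness requirement is
\emph{SD-envy-freeness} (SD-EF): in each agent's own ranking, its row of $P$ stochastically
dominates all other rows. The probabilistic serial rule, for example, has this
property~\cite{BM01}. To hand out the objects, one still has to \emph{decompose} $P$ into a lottery
over deterministic assignments. The probability that one agent ends up envying another depends on
this choice.

Kawase, Suksompong, Sumita and Yokoi~\cite{KSSY26} call a decomposition \emph{decomposition
envy-free} (\decef) if all pairwise envy probabilities are at most $1/2$. They found such
decompositions for SD-EF matrices with at most three agents or at most two distinct preferences,
and asked about the general case. The main theorem of Li, He and Li~\cite{LHL26} gives a positive
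answer for four agents, by a computer-aided proof. Li et al.\ conjectured a positive answer for
all $n$ and posed two further problems. The first is to guarantee some constant below $1$,
preferably in polynomial time, in place of the general bound $(n-1)/n$ of~\cite{KSSY26}. The second
is to determine the complexity of minimizing envy on SD-EF inputs.

We answer all three questions. The obstacle to a general upper bound is that a single lottery has
to control the joint law of every pair of agents. We use a lottery built from random spanning trees
on the objects. For any two agents, deleting one edge of the tree cuts the objects into two sides,
and the two agents receive objects from opposite sides. The bound then reduces to an inequality
about two subsets of the unit interval. The equality case of that inequality shows how to build
matching examples.

\paragraph{Our contributions.}
Let $\lambda_n$ be the least $\alpha$ such that every SD-EF matrix with $n$ agents has a
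decomposition with all envy probabilities at most $\alpha$. Our main result is
\begin{equation}\label{eq:main}
\frac58-O\Big(\Big(\frac{\log n}{n}\Big)^{1/3}\Big)\ \le\ \lambda_n\ \le\ \frac58-\frac1{16n}.
\end{equation}
Table~\ref{tab:overview} places it next to the results of~\cite{KSSY26,LHL26}.
\begin{itemize}
\item We identify a class of joint laws, the mixtures of \emph{cut laws}, for which stochastic
dominance keeps the envy probability below $5/8$ (Section~\ref{sec:structure}).
\item We show that in a decomposition due to Niazadeh, Paes Leme and Schneider~\cite{NPS21}, any two
agents either are independent or have a joint law in this class. This gives the upper bound
in~\eqref{eq:main} (Section~\ref{sec:upper}). The decomposition depends only on $P$.
\item We prove the lower bound in~\eqref{eq:main}, even for SD-efficient matrices and for
decompositions tailored to the preferences (Sections~\ref{sec:coin} and~\ref{sec:lower}).
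\item We compute an exact decomposition with envy probabilities at most $5/8$ in expected
polynomial time (Section~\ref{sec:algorithm}).
\item Achieving any smaller constant is NP-hard, even for SD-EF matrices that are promised to have
a \decef decomposition (Section~\ref{sec:complexity}).
\end{itemize}
None of our proofs relies on a computer.

\begin{table}[t]
\centering
\caption{Bounds on the envy probability that can be guaranteed for SD-EF matrices.}
\label{tab:overview}
\small
\begin{tabular}{@{}lll@{}}
\toprule
case & bound & result\\
\midrule
$n\le3$ & $\lambda_n\le1/2$ & \cite{KSSY26}\\
$n=4$ & $\lambda_4=1/2$ & \cite{LHL26}\\
all $n$ & $\lambda_n\le(n-1)/n$ & \cite{KSSY26}\\
all $n$ & $\lambda_n\le5/8-1/(16n)$ & Theorem~\ref{thm:upper}\\
$n\to\infty$ & $\lambda_n\ge5/8-o(1)$ & Theorem~\ref{thm:lower}\\
all $n$, expected polynomial time & $5/8$ is achievable & Theorem~\ref{thm:algorithm}\\
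all $n$, optimum at most $1/2$ & $5/8-\varepsilon$ is NP-hard & Theorem~\ref{thm:hard}\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Related Work}

The closest work is~\cite{KSSY26,LHL26}. Besides the four-agent theorem, Li et al.\ obtain \decef
decompositions for five agents with at most four distinct preferences, for matrices with at most two
distinct rows, and for profiles in which at most two agents deviate from a common preference. They
also prove that the existence of a \decef decomposition is NP-complete for unrestricted matrices.
Like theirs, our reduction starts from graph colouring and uses filler agents. Ours has to produce
SD-EF matrices, and it yields the optimal gap.

The decomposition behind our upper bound is not new. Niazadeh et al.~\cite{NPS21} introduced it to
construct a Bernoulli factory for perfect matchings, and they proved that it has the right
marginals. What we add is the description of its pairwise laws and the resulting envy bound. Our
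algorithm follows the \emph{local stationarity} principle of Liu, Mohanty, Raghavendra, Rajaraman
and Wu~\cite{LMRRW24}: a property that a stationary distribution has for local reasons can be
obtained from a Markov chain without waiting for it to mix.

The hardness proof combines gap 3-colouring~\cite{Pet94} with parallel repetition~\cite{Raz98}.
Permuting the colours at random to make the answers uniform is an idea from zero-knowledge
proofs~\cite{GMW91}. It has been used for inapproximability before, for instance in~\cite{FHKS02}.

\section{Preliminaries}\label{sec:prelim}

We mostly follow the notation of~\cite{LHL26}. There are $n\ge2$ agents $N=[n]$ and a set $O$ of $n$
objects, which agent $i$ ranks by a strict order $\succ_i$. An \emph{assignment} is a bijection
$\sigma:N\to O$. An \emph{assignment matrix} $P\in\mathbb{R}_{\ge0}^{N\times O}$ is bistochastic,
and we view its row $P_i$ as a distribution on $O$. An assignment $\sigma$ is \emph{supported} by
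$P$ if $P_{i\sigma(i)}>0$ for all $i$. We call $P$ \emph{connected} if the bipartite graph of its
positive entries is connected. In general, each component of this graph has equally many agents and
objects and carries a bistochastic submatrix.

\paragraph{Dominance.}
For distributions $p,q$ on $O$, we say that $p$ \emph{dominates} $q$ under $\succ$ if $p(U)\ge q(U)$
for every prefix $U$ of $\succ$, that is, every set consisting of the $k$ best objects for some $k$.
The matrix $P$ is \emph{SD-EF} if $P_i$ dominates $P_j$ under $\succ_i$ for all $i,j$. It is
\emph{SD-efficient} if there is no assignment matrix $P'\ne P$ such that $P'_i$ dominates $P_i$
under $\succ_i$ for all $i$. Bogomolnaia and Moulin~\cite{BM01} showed that $P$ is SD-efficient if
and only if the relation
\begin{equation}\label{eq:acyclic}
o\to o'\quad\Longleftrightarrow\quad o\succ_io'\text{ and }P_{io'}>0\text{ for some }i
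\end{equation}
is acyclic.

\paragraph{Decompositions.}
A distribution $\pi$ on assignments is a \emph{decomposition} of $P$ if $\sigma(i)$ has law $P_i$
for every $i$ when $\sigma\sim\pi$. Some decomposition always exists, and Birkhoff's algorithm finds
one in polynomial time. Put $e_{ij}(\pi)=\Pr_{\sigma\sim\pi}[\sigma(j)\succ_i\sigma(i)]$. We call
$\pi$ \emph{$\alpha$-\decef} if $e_{ij}(\pi)\le\alpha$ for all $i\ne j$, and we write $\tstar(P)$
for the least $\alpha$ such that $P$ has an $\alpha$-\decef decomposition. Thus $\lambda_n$ is the
maximum of $\tstar(P)$ over all profiles of $n$ agents and all their SD-EF matrices. We abbreviate
\[
c_n=\frac58-\frac1{16n}.
\]

\paragraph{Quantile maps.}
Suppose that $p$ dominates $q$ under $\succ$. Partition $[0,1)$ into consecutive half-open intervals
of lengths $p_o$, listed from the best object to the worst, and let $a(x)$ be the object whose
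interval contains $x$. Define $b(x)$ from $q$ in the same way. Dominance says that
$a(x)\succeq b(x)$ for all $x$. The common refinement of the two partitions has at most $2n-1$
intervals, which we call \emph{cells}. If $y\ge x$, or if $x$ and $y$ share a cell, then
$a(x)\succeq b(x)\succeq b(y)$. Therefore
\begin{equation}\label{eq:quantile}
b(y)\succ a(x)\quad\Longrightarrow\quad y<x\text{, and $x,y$ lie in different cells.}
\end{equation}
In particular, independent draws from $p$ and $q$ give envy with probability at most $1/2$.

We write $\TV$ for total variation distance and $\KL$ for relative entropy. We use Hoeffding's
inequality~\cite{Hoe63} in the following form: the average of $m$ independent $[0,1]$-valued
variables falls more than $\delta$ below its mean with probability at most $e^{-2m\delta^2}$, and
the same holds above the mean.

\section{Structural Results}\label{sec:structure}

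This section concerns a single pair of agents. We begin with the inequality from which the constant
$5/8$ arises. Its left-hand side is the absolute signed area of a closed curve in the plane.

\begin{lemma}[Area inequality]\label{lem:area}
Let $X,Y\subseteq[0,1)$ have measures $\alpha$ and $\beta$, and let $s$ be the measure of their
symmetric difference. Put $f=\ind_X-\alpha$ and $g=\ind_Y-\beta$. Then
\[
\Big|\iint_{y<x}f(x)g(y)\,dx\,dy\Big|\ \le\ \tfrac12\,\beta(1-\beta)\,s(1-s).
\]
\end{lemma}
\begin{proof}
Call the integral $A$, and let $u(x,y)=f(x)g(y)-f(y)g(x)$. Since $f$ and $g$ have mean zero, $u$
integrates to zero in each variable, and $\iint_{x<y}u(x,y)=-2A$. Let
$\Delta(x,y,z)=u(x,y)+u(y,z)+u(z,x)$. Integrating out the unused variable of each summand gives
\begin{align*}
\iiint_{x<y<z}\Delta&=\iint_{x<y}u(x,y)\big[(1-y)+x-(y-x)\big]\\
&=-2A+2\iint_{x<y}u(x,y)(x-y).
\end{align*}
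The function $u(x,y)(x-y)$ is symmetric, so the last term equals its integral over the whole square,
which is zero.

Now $|\Delta(x,y,z)|$ is twice the area of the triangle formed by the values of $(f,g)$ at $x$, $y$
and $z$. These values are corners of a fixed unit square. Hence $|\Delta|=1$ if $x,y,z$ lie in three
different sets among $X\cap Y$, $Y\setminus X$, $X\setminus Y$ and $[0,1)\setminus(X\cup Y)$, and
$\Delta=0$ otherwise. If $m_1,\dots,m_4$ are the measures of these four sets, we obtain
\[
2|A|\le e_3:=m_1m_2m_3+m_1m_2m_4+m_1m_3m_4+m_2m_3m_4 .
\]
Expanding both sides verifies the identity
\[
(m_1+m_2)(m_3+m_4)(m_2+m_3)(m_1+m_4)=(m_1+m_2+m_3+m_4)\,e_3+(m_1m_3-m_2m_4)^2 .
\]
Its left-hand side is $\beta(1-\beta)s(1-s)$, and its right-hand side is at least $e_3$.
\end{proof}

Fix distributions $p,q$ on $O$ and a set $S\subseteq O$ with $0<q(S)<1$. The \emph{cut law}
$\kappa_S$ for $(p,q)$ is the law of the following pair $(a,b)$. Draw $a$ from $p$, and then draw $b$
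from $q$ conditioned on whichever of $S$ and $O\setminus S$ does not contain $a$. The first marginal
of $\kappa_S$ is $p$. The second need not be $q$, but the deviations can cancel in a mixture over
different sets $S$.

\begin{lemma}[Envy under cut laws]\label{lem:cut}
Suppose that $p$ dominates $q$ under $\succ$. Let $\kappa$ be a mixture of cut laws for $(p,q)$, and
let $q'$ be its second marginal. Then
\[
\Pr_{(a,b)\sim\kappa}[b\succ a]\ \le\ c_n+\TV(q',q).
\]
\end{lemma}
\begin{proof}
First fix $S$. Using the quantile maps, put $X=\{x:a(x)\in S\}$ and $Y=\{y:b(y)\in S\}$, and take
$\alpha,\beta,s,f,g$ as in Lemma~\ref{lem:area}. Then $\kappa_S$ is the law of $(a(x),b(y))$ when
$(x,y)$ has density
\[
d_S(x,y)=\frac{\ind_X(x)(1-\ind_Y(y))}{1-\beta}+\frac{(1-\ind_X(x))\ind_Y(y)}{\beta}.
\]
Let $v_S(y)=\int d_S(x,y)\,dx$ be the density of $y$. It is obtained by replacing $\ind_X(x)$ with
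$\alpha$ in this formula, so
\[
d_S(x,y)=v_S(y)-\frac{f(x)g(y)}{\beta(1-\beta)} .
\]
By Lemma~\ref{lem:area}, $\Pr[y<x]\le\int(1-y)v_S(y)\,dy+\frac12s(1-s)$.

The symmetric difference of $X$ and $Y$ is a union of at most $2n-1$ cells, and $d_S\ge1$ on
$C\times C$ for each such cell $C$. By the Cauchy--Schwarz inequality, the probability that $y<x$
and $x,y$ share a cell is at least $\sum_C|C|^2/2\ge s^2/(2(2n-1))$. So~\eqref{eq:quantile} gives
\[
\Pr_{\kappa_S}[b\succ a]-\int(1-y)v_S(y)\,dy\ \le\ \frac12\Big(s-\frac{2n}{2n-1}s^2\Big)\ \le\
\frac{2n-1}{16n}=c_n-\frac12 .
\]

Now average over $S$. Each $v_S(y)$ depends only on $b(y)$, so the averaged density is
$v(y)=q'_{b(y)}/q_{b(y)}$. Finally,
\[
\int(1-y)v(y)\,dy\le\frac12+\int\max\{v(y)-1,0\}\,dy=\frac12+\TV(q',q).\qedhere
\]
\end{proof}

\section{General $n$: The Threshold Is $5/8$}\label{sec:general}

Section~\ref{sec:upper} exhibits one decomposition to which Lemma~\ref{lem:cut} applies for all
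pairs at once. Sections~\ref{sec:coin} and~\ref{sec:lower} show that no choice of decomposition
achieves a smaller constant.

\subsection{The Arborescence Decomposition}\label{sec:upper}

An \emph{arborescence toward $i$} is a map $\ell:N\setminus\{i\}\to N$ whose iteration leads every
agent to $i$. For an assignment $\sigma$, define the bistochastic matrix $M^\sigma$ by
$M^\sigma_{kl}=P_{k\sigma(l)}$, and put
\begin{equation}\label{eq:weight}
W(\sigma)=\prod_{k\in N}P_{k\sigma(k)}\cdot\sum_{\ell}\ \prod_{k\ne i}M^\sigma_{k\ell(k)},
\end{equation}
where $\ell$ ranges over the arborescences toward $i$. By the directed matrix-tree
theorem~\cite{Tut48}, the sum is the determinant of $I-M^\sigma$ with row and column $i$ deleted.
All rows and columns of $I-M^\sigma$ sum to zero, so all its cofactors are equal. Hence
\emph{$W(\sigma)$ does not depend on $i$}. Both the definition and this observation are from
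\cite[Section~3]{NPS21}.

Suppose that $P$ is connected and that $\sigma$ is supported by $P$. The digraph of positive entries
of $M^\sigma$ is then weakly connected. It is even strongly connected, because the total weights
entering and leaving any set of agents are equal. So $W(\sigma)>0$, and we can define the
\emph{arborescence decomposition}
\[
\pi^P(\sigma)=W(\sigma)/Z,\qquad Z=\sum_\sigma W(\sigma).
\]
If $P$ is not connected, $\pi^P$ applies this construction independently to each component.

We need a second description of $\pi^P$. An \emph{$i$-tree} $T=(T_k)_{k\ne i}$ is a spanning tree on
the vertex set $O$ whose $n-1$ edges $T_k$ are indexed by the agents $k\ne i$. Its weight is
$w(T)=\prod_{k\ne i}\prod_{o\in T_k}P_{ko}$. For an object $a$, let $\sigma_{T,a}$ be the assignment
that gives $a$ to $i$ and gives every other agent $k$ the endpoint of $T_k$ that is farther from $a$.

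\begin{lemma}[Pairs have cut laws]\label{lem:tree}
Let $P$ be connected and let $i\in N$. The weights of the $i$-trees sum to $Z$. Draw an $i$-tree $T$
with probability $w(T)/Z$, independently draw $a\sim P_i$, and put $\sigma=\sigma_{T,a}$.
\begin{enumerate}
\item[(a)] The assignment $\sigma$ has law $\pi^P$. In particular, $\pi^P$ is a decomposition of $P$.
\item[(b)] Let $j\ne i$, let $\Phi=(T_k)_{k\ne i,j}$ be the forest obtained by deleting $T_j$, and let
$S$ and $O\setminus S$ be its two components. Conditionally on $\Phi$, the pair
$(\sigma(i),\sigma(j))$ has the cut law $\kappa_S$ for $(P_i,P_j)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given an assignment $\sigma$ and an arborescence $\ell$ toward $i$, put $a=\sigma(i)$ and
$T_k=\{\sigma(k),\sigma(\ell(k))\}$. This is a bijection onto the pairs $(T,a)$: to invert it, take
$\sigma=\sigma_{T,a}$ and let $\ell(k)$ be the holder of the endpoint of $T_k$ nearer to $a$. The
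term of~\eqref{eq:weight} indexed by $(\sigma,\ell)$ equals $P_{ia}w(T)$. Summing over all pairs
gives $Z=\sum_Tw(T)$, and summing over the pairs with a given $\sigma$ shows that $\sigma_{T,a}$ has
law $\pi^P$. Thus $\sigma(i)$ has law $P_i$ under $\pi^P$. As $\pi^P$ does not depend on $i$, this
proves~(a).

The $i$-trees that extend $\Phi$ are obtained by adding an edge $T_j=\{o,o'\}$ with $o\in S$ and
$o'\notin S$, and their weights are proportional to $P_{jo}P_{jo'}$. If $\Phi$ has positive
probability, it follows that $0<P_j(S)<1$, and that $o$ and $o'$ are independent draws from $P_j$
conditioned on $S$ and on $O\setminus S$. The object $a$ is independent of $T$. Agent $j$ receives
the endpoint in the component that does not contain $a$, which proves~(b).
\end{proof}

\begin{theorem}\label{thm:upper}
For every $n$ and every SD-EF matrix $P$ with $n$ agents, the arborescence decomposition $\pi^P$ is
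$\big(\frac58-\frac1{16n}\big)$-\decef.
\end{theorem}
\begin{proof}
Fix $i\ne j$. If they lie in different components, their objects are independent, and
$e_{ij}\le\frac12\le c_n$ by~\eqref{eq:quantile}. Otherwise restrict $P$ to their component, which
has $n'\le n$ agents. By Lemma~\ref{lem:tree}(b), the law of $(\sigma(i),\sigma(j))$ is a mixture of
cut laws for $(P_i,P_j)$. By Lemma~\ref{lem:tree}(a), its second marginal is exactly $P_j$.
Lemma~\ref{lem:cut} gives $e_{ij}\le c_{n'}\le c_n$.
\end{proof}

The proof treats each pair separately. For an arbitrary assignment matrix, it therefore gives
$e_{ij}(\pi^P)\le c_n$ whenever $P_i$ dominates $P_j$ under $\succ_i$.

\subsection{Instances Governed by One Coin}\label{sec:coin}

\paragraph{Proof overview.}
Lemma~\ref{lem:area} is tight for $X=[0,\frac12)$ and $Y=[\frac14,\frac34)$. In the corresponding
law, a fair coin confines each of two agents to half of its objects, and within these halves the
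agents are independent. We first build SD-EF matrices that force one common coin on many agents. A
decomposition remains free to correlate their choices within the halves. We then choose the
preferences so that no such correlation helps on average over the pairs.

\paragraph{The matrix.}
A \emph{coin instance} is specified by an integer $h\ge1$, a bipartite graph between non-empty sets
of \emph{observers} and \emph{targets}, and a permutation $\rho_{ij}$ of $[2h]$ for each edge $ij$,
where $i$ is the observer. Observers and targets are the \emph{main agents}. List them as
$v_1,\dots,v_M$, with indices modulo $M$.

Each main agent $v$ \emph{owns} $4h$ objects $(v,c,r)$, where $c\in\{\heads,\tails\}$ and
$r\in[2h]$, and receives each of them with probability $\frac1{4h}$. For $k\in[M]$, \emph{pool} $k$
consists of the $2h$ objects $(v_k,\heads,\cdot)$, the $2h$ objects $(v_{k+1},\tails,\cdot)$, and
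$4h+1$ new \emph{dummy} objects. The pool has $8h$ \emph{filler} agents. Each of them receives each
dummy of the pool with probability $\frac1{8h}$, and each other object of the pool with probability
$\frac1{8h}(1-\frac1{4h})$. All remaining entries are zero. The resulting matrix $P$ is
bistochastic, with $n=M(8h+1)$.

\paragraph{The preferences.}
An observer $i$ assigns \emph{levels} in $[4h]$ to its own objects and to those owned by its
neighbours. The object $(i,\heads,r)$ has level $r$, and $(i,\tails,r)$ has level $2h+r$. For a
neighbour $j$ and $z=\rho_{ij}(r)$, the levels are as follows.
\[
\begin{array}{c|cc}
 & z\le h & z>h\\\hline
(j,\heads,r) & z & 2h+z\\
(j,\tails,r) & 2h+z & z
\end{array}
\]
Thus $i$ and each of its neighbours own exactly one object at every level. The observer ranks these
objects by increasing level, puts its own object first within each level, and ranks all other objects
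below them. A target or filler ranks the objects that it receives with positive probability above
the rest.

All comparisons not yet specified follow one \emph{master order}. It lists the dummies first, then
the objects owned by targets, and then those owned by observers. The objects of each observer appear
in it by increasing level.

\begin{lemma}\label{lem:coinfair}
The matrix of every coin instance is SD-EF and SD-efficient.
\end{lemma}
\begin{proof}
For SD-EF, it suffices to consider prefixes to which the agent in question gives mass less than $1$.

For a target, such a prefix consists of objects that it owns. It has probability $\frac1{4h}$ on each
of them, and every other agent has at most $\frac1{8h}$.

For a filler, such a prefix lies inside its pool. Fillers of that pool have the same row, and other
fillers have no mass there. A main agent has no mass on the dummies and at most $\frac12$ on the whole
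pool. The filler has mass more than $\frac12$ on the dummies of its pool, which it ranks first.

For an observer, suppose that the prefix contains exactly $t<4h$ of its own objects, so that the
observer gives it mass $\frac t{4h}$. The prefix lies within levels $1,\dots,t$. It therefore contains
no dummy and at most $t$ objects of each owner. Every main agent gives it mass at most $\frac t{4h}$.
A pool contains objects of two owners, so every filler gives it mass at most $\frac{2t}{8h}$.

For SD-efficiency, let $o\succ_vo'$ with $P_{vo'}>0$. If $v$ is a target or a filler, then
$P_{vo}>0$ too, and the comparison follows the master order. If $v$ is an observer, then $v$ owns
$o'$, and $o$ is either owned by a target or is an object of $v$ at a lower level. In all cases $o$
precedes $o'$ in the master order, so the relation~\eqref{eq:acyclic} is acyclic.
\end{proof}

Consider an assignment supported by $P$. The fillers of pool $k$ take $8h$ of its $8h+1$ objects, so
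exactly one goes to a main agent. In other words, $v_k$ holds an $\heads$-object if and only if
$v_{k+1}$ does not hold a $\tails$-object. Consequently there are a common \emph{coin}
$c\in\{\heads,\tails\}$ and \emph{labels} $r_v\in[2h]$ such that each main agent $v$ holds
$(v,c,r_v)$. Comparing levels shows that an observer $i$ envies a neighbour $j$ if and only if
$\rho_{ij}(r_j)\in B(c,r_i)$, where
\begin{equation}\label{eq:B}
B(\heads,r)=\{z\in[h]:z<r\},\qquad B(\tails,r)=B(\heads,r)\cup\{h+1,\dots,2h\}.
\end{equation}

\begin{lemma}\label{lem:coinbound}
Let $\mu$ be a distribution on the edges of a coin instance. Suppose that for every coin $c$ and
every choice of labels,
\begin{equation}\label{eq:spread}
\Pr_{ij\sim\mu}\big[\rho_{ij}(r_j)\in B(c,r_i)\big]\ \ge\ \E_{ij\sim\mu}\frac{|B(c,r_i)|}{2h}-\delta .
\end{equation}
Then $\tstar(P)\ge\frac58-\frac1{8h}-\delta$.
\end{lemma}
\begin{proof}
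Let $\pi$ be any decomposition. For each observer $i$, the row $P_i$ forces $(c,r_i)$ to be uniform
on $\{\heads,\tails\}\times[2h]$. Hence
\[
\E_\pi\frac{|B(c,r_i)|}{2h}=\frac14+\frac1{4h^2}\sum_{r=1}^{2h}\min\{h,r-1\}
=\frac14+\frac{3h-1}{8h}=\frac58-\frac1{8h}.
\]
Taking the expectation of~\eqref{eq:spread} under $\pi$ gives
$\E_{ij\sim\mu}\,e_{ij}(\pi)\ge\frac58-\frac1{8h}-\delta$.
\end{proof}

\subsection{The Matching Lower Bound}\label{sec:lower}

\begin{theorem}\label{thm:lower}
There is a constant $C$ such that for all sufficiently large $n$, some profile of $n$ agents has an
SD-EF and SD-efficient matrix $P$ with $\tstar(P)\ge\frac58-C(\log n/n)^{1/3}$.
\end{theorem}
\begin{proof}
Fix $h$ and let $m=\lceil h^2\ln(4h)\rceil$. Take the complete bipartite graph on $m$ observers and
$m$ targets, let $\mu$ be uniform on its edges, and choose the permutations $\rho_{ij}$ independently
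and uniformly at random.

For a fixed coin and fixed labels, the $m^2$ events $\rho_{ij}(r_j)\in B(c,r_i)$ are independent and
have probabilities $|B(c,r_i)|/(2h)$. By Hoeffding's inequality, \eqref{eq:spread} with $\delta=1/h$
fails with probability at most $e^{-2m^2/h^2}\le(4h)^{-2m}$. There are $2(2h)^{2m}$ choices of coin
and labels, and $2(2h)^{2m}(4h)^{-2m}<1$. So for some choice of the permutations, \eqref{eq:spread}
always holds. By Lemmas~\ref{lem:coinfair} and~\ref{lem:coinbound}, we obtain an SD-EF and
SD-efficient matrix with $2m(8h+1)$ agents and
\[
\tstar(P)\ge\frac58-\frac9{8h}.
\]

Given $n$, take the largest $h$ with $2m(8h+1)\le n$. Then $h=\Omega((n/\log n)^{1/3})$. Pad the
instance to $n$ agents by adding agents one at a time. Each new agent receives a new object with
certainty and ranks it first, and all earlier agents rank that object last. This preserves SD-EF,
SD-efficiency and the value of $\tstar$.
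\end{proof}

Theorems~\ref{thm:upper} and~\ref{thm:lower} together prove~\eqref{eq:main}.

\begin{corollary}\label{cor:threshold}
The statement ``every SD-EF matrix, with any number of agents, has an $\alpha$-\decef
decomposition'' is true if and only if $\alpha\ge\frac58$. The threshold is the same for matrices
that are both SD-EF and SD-efficient. In particular, Conjecture~1 of~\cite{LHL26}, which is the case
$\alpha=\frac12$, is false.
\end{corollary}

\section{Computing a Decomposition}\label{sec:algorithm}

The support of $\pi^P$ can be exponentially large. However, the proof of Theorem~\ref{thm:upper} uses
only that $\pi^P$ is unchanged when the assignment is resampled given the forest $\Phi$. An
approximate version of this property is reached after polynomially many resampling steps, and the
slack of $\frac1{16n}$ absorbs the errors.

\begin{theorem}\label{thm:algorithm}
There is a randomized algorithm that, given a profile and a rational SD-EF matrix $P$, runs in
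expected polynomial time and always returns a $\frac58$-\decef decomposition of $P$, as an explicit
list of assignments with rational weights.
\end{theorem}
\begin{proof}
Put $\eta=1/(64n^3)$ and $P'_{io}=(1-\eta)P_{io}+\eta/n$. The matrix $P'$ is positive and SD-EF. Let
$\pi=\pi^{P'}$.

\emph{Resampling.} For $i\ne j$, Lemma~\ref{lem:tree} applied to $P'$ defines a joint law of
$(\sigma,\Phi)$, which we also denote by $\pi$. Let $K_{ij}$ be the Markov kernel that, from
$\sigma$, draws $\Phi\sim\pi(\cdot\mid\sigma)$ and then moves to $\sigma'\sim\pi(\cdot\mid\Phi)$. The
first draw amounts to sampling an arborescence toward $i$ with the weights in~\eqref{eq:weight}. This
can be done one arc at a time, since the matrix-tree theorem expresses each conditional probability
as a ratio of determinants. The second draw consists of choosing $a$ and the two endpoints of $T_j$.
So a step of $K_{ij}$ takes expected polynomial time.

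By Lemma~\ref{lem:tree}(b), for \emph{every} distribution $\xi$ on assignments, the law of
$(\sigma(i),\sigma(j))$ under $\xi K_{ij}$ is a mixture of cut laws for $(P'_i,P'_j)$. In
particular, $\sigma(i)$ has law $P'_i$ under $\xi K_{ij}$.

\emph{Local stationarity.} Extend $\xi$ to a joint law
$\tilde\xi(\sigma,\Phi)=\xi(\sigma)\pi(\Phi\mid\sigma)$, with marginal $\xi_\Phi$. The chain rule,
followed by the data-processing inequality for each term, gives
\begin{align*}
\KL(\xi\,\|\,\pi)&=\KL(\xi_\Phi\,\|\,\pi_\Phi)+\KL\big(\tilde\xi\,\big\|\,\xi_\Phi(\Phi)\pi(\sigma\mid\Phi)\big)\\
&\ge\KL(\xi K_{ij}\,\|\,\pi)+\KL(\xi\,\|\,\xi K_{ij}).
\end{align*}
Let $K$ be the average of the $n(n-1)$ kernels $K_{ij}$. Let $\nu_0$ be the point mass at any
assignment $\sigma_0$, and put $\nu_t=\nu_0K^t$. By convexity of relative entropy,
\begin{equation}\label{eq:entropy}
\frac1{n(n-1)}\sum_{i\ne j}\KL(\nu_t\,\|\,\nu_tK_{ij})\ \le\ \KL(\nu_t\,\|\,\pi)-\KL(\nu_{t+1}\,\|\,\pi).
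\end{equation}
We have $W(\sigma_0)\ge(\eta/n)^{2n-1}$ and $Z=\sum_Tw(T)\le\prod_{k\ne i}(\sum_oP'_{ko})^2=1$, so
$\KL(\nu_0\,\|\,\pi)\le2n\ln(n/\eta)$. Let $L=\lceil n^3\eta^{-2}\ln(n/\eta)\rceil$ and
$\nu=\frac1L\sum_{t=0}^{L-1}\nu_t$. Summing~\eqref{eq:entropy} over $t$ and using joint convexity,
we get for all $i\ne j$
\[
\KL(\nu\,\|\,\nu K_{ij})\le\frac{2n^3\ln(n/\eta)}{L}\le2\eta^2 .
\]
Pinsker's inequality yields $\TV(\nu,\nu K_{ij})\le\eta$.

\emph{Envy under $\nu$.} Comparing $\nu$ with $\nu K_{ji}$ shows that the law of $\sigma(j)$ under
$\nu$ is within total variation distance $\eta$ of $P'_j$. Under $\nu K_{ij}$ it is therefore within
$2\eta$ of $P'_j$. Lemma~\ref{lem:cut} gives $e_{ij}(\nu K_{ij})\le c_n+2\eta$, and hence
$e_{ij}(\nu)\le c_n+3\eta$. Moreover, $|\Pr_\nu[\sigma(i)=o]-P_{io}|\le2\eta$ for all $i$ and $o$.

\emph{Sampling and repair.} To sample from $\nu$, run $K$ from $\sigma_0$ for a uniformly random
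number of steps in $\{0,\dots,L-1\}$. Let $\hat\nu$ be the empirical distribution of
$\lceil\eta^{-2}\ln(4n)\rceil$ independent samples. By Hoeffding's inequality and a union bound, with
probability at least $\frac34$ we have
\[
e_{ij}(\hat\nu)\le c_n+4\eta\quad\text{and}\quad\big|\Pr\nolimits_{\hat\nu}[\sigma(i)=o]-P_{io}\big|\le3\eta
\qquad\text{for all }i\ne j\text{ and }o.
\]
Check these inequalities, and repeat the sampling until they hold.

Now go through the pairs $(i,o)$. If the current total weight of the assignments with $\sigma(i)=o$
exceeds $P_{io}$, reduce their weights one after another until it equals $P_{io}$. Weights only
decrease, so the total weight $\zeta$ removed is at most $3n^2\eta$. Subtracting the remaining
weighted permutation matrices from $P$ leaves a non-negative matrix with all row and column sums
equal to $\zeta$. Decompose this matrix by Birkhoff's algorithm and add the result to the list. We
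obtain an exact decomposition of $P$ whose envy probabilities are at most
\[
c_n+4\eta+3n^2\eta\le c_n+4n^2\eta=\tfrac58.\qedhere
\]
\end{proof}

\section{Computational Complexity}\label{sec:complexity}

Theorem~\ref{thm:lower} leaves room for an algorithm that beats $5/8$ on the instances where this is
possible. The next theorem rules out any constant improvement of this kind.

\begin{theorem}\label{thm:hard}
For every $\varepsilon\in(0,\frac18)$, given a profile and a rational matrix $P$ that is SD-EF and
SD-efficient, it is NP-hard to distinguish between $\tstar(P)\le\frac12$ and
$\tstar(P)\ge\frac58-\varepsilon$.
\end{theorem}

We use two published results.
\begin{itemize}
\item Petrank~\cite{Pet94}: for some $\gamma>0$, it is NP-hard to distinguish 3-colourable graphs
from graphs in which every 3-colouring leaves at least a $\gamma$ fraction of the edges
monochromatic.
\item Raz~\cite{Raz98}: for all $\gamma'>0$ and $s$ there is $\theta<1$ such that, if a two-prover
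one-round game with at most $s$ answers per prover has value at most $1-\gamma'$, then its $t$-fold
parallel repetition has value at most $\theta^t$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $G=(V,E)$ be an instance of Petrank's problem, without isolated vertices. Consider the game that
picks a uniform edge $e$ and a uniform endpoint $u$ of $e$. One prover sees $e$ and answers with one
of the six proper colourings of its endpoints. The other sees $u$ and answers with a colour. They win
if they agree on $u$. For a no-instance the value is at most $1-\gamma/2$, so the $t$-fold repetition
has value at most $\theta^t$ for an absolute constant $\theta<1$. The constant $t\ge2$ is chosen
below.

\emph{Construction.} Put $2h=6^t$ and $D=3^t$, and split $[2h]$ into $D$ consecutive \emph{blocks} of
length $2^t$. We define a coin instance. The targets are the tuples $\mathbf e\in E^t$, and we
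identify the labels of $\mathbf e$ with its $6^t$ possible answers. The observers are the pairs
$(\mathbf u,\varphi)$, where $\mathbf u\in V^t$ and $\varphi:[3]^t\to[D]$ is a bijection. Join
$i=(\mathbf u,\varphi)$ to $j=\mathbf e$ if $u_k\in e_k$ for all $k\in[t]$. For each colour vector
$\chi\in[3]^t$, exactly $2^t$ labels of $\mathbf e$ induce $\chi$ on $\mathbf u$. Let $\rho_{ij}$ map
these labels bijectively onto block $\varphi(\chi)$. For fixed $t$ the instance has polynomial size,
and it is SD-EF and SD-efficient by Lemma~\ref{lem:coinfair}.

\emph{Yes-instances.} Fix a proper 3-colouring of $G$. In each of the $t$ coordinates, permute its
colours independently and uniformly. Give each target the label prescribed by the resulting $t$
colourings. This label is uniform on $[2h]$. For an observer $i$, the values $\rho_{ij}(r_j)$ of all
its neighbours $j$ lie in one block $b_i$, which is uniform on $[D]$. Choose $r_i$ uniformly from
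block $b_i-1$, or from block $D$ if $b_i=1$. Then $r_i$ is uniform as well. Toss an independent fair
coin $c$ and give $(v,c,r_v)$ to each main agent $v$. In each pool, give the $8h$ remaining objects to
the fillers by a uniformly random bijection. A dummy always remains, and any other object remains
with probability $1-\frac1{4h}$, so this is a decomposition of $P$.

By~\eqref{eq:B}, an observer $i$ can envy a neighbour $j$ only if $\rho_{ij}(r_j)<r_i$, or if
$c=\tails$ and $\rho_{ij}(r_j)>h$. The first event requires $b_i=1$, and the second has probability
$\frac14$. Hence $e_{ij}\le\frac1D+\frac14<\frac12$. There is no other envy among main agents. Envy
in either direction between a main agent and a filler requires the filler to hold an object that is
not a dummy, which has probability less than $\frac12$. Fillers of different pools never envy each
other. Two fillers of the same pool are exchangeable, so each envies the other with probability
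$\frac12$. Thus $\tstar(P)\le\frac12$.

\emph{No-instances.} Let $\mu$ draw the questions $(\mathbf e,\mathbf u)$ of the repeated game and an
independent uniform $\varphi$, and return the edge between $i=(\mathbf u,\varphi)$ and
$j=\mathbf e$. We verify~\eqref{eq:spread}. Fix a coin and labels, and write $z=\rho_{ij}(r_j)$.
All probabilities below refer to $\mu$.

Let $\omega_{\mathbf u}$ be the conditional law, given $\mathbf u$, of the colour vector that the
label of $\mathbf e$ induces on $\mathbf u$. The labels of the targets are a strategy for the first
prover, and the second prover may answer with a most likely vector under $\omega_{\mathbf u}$.
Therefore $\E_{\mathbf u}\max_\chi\omega_{\mathbf u}(\chi)\le\theta^t$.

Let $R\le D$ be a power of $3$. For $k\in[R]$ and $i=(\mathbf u,\varphi)$, put
\[
F_i(k)=\Pr[z\le2hk/R\mid i]=\sum_\chi\omega_{\mathbf u}(\chi)\,\ind[\varphi(\chi)\le Dk/R].
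\]
For fixed $\mathbf u$ and uniform $\varphi$, the indicators have mean $k/R$ and non-positive pairwise
covariances. So $F_i(k)$ has mean $k/R$ and variance at most
$\sum_\chi\omega_{\mathbf u}(\chi)^2\le\max_\chi\omega_{\mathbf u}(\chi)$. Averaging over
$\mathbf u$ and applying the Cauchy--Schwarz inequality gives $\E_i|F_i(k)-k/R|\le\theta^{t/2}$.
Since distribution functions are monotone,
\[
\delta_i:=\max_{y\in\{0,\dots,2h\}}\Big|\Pr[z\le y\mid i]-\frac y{2h}\Big|\ \le\
\frac1R+\sum_{k=1}^R\Big|F_i(k)-\frac kR\Big|,
\]
and so $\E_i\,\delta_i\le1/R+R\theta^{t/2}$. By~\eqref{eq:B}, the set $B(c,r_i)$ is a disjoint union
of an initial and a final segment of $[2h]$, either of which may be empty. Hence
$\Pr[z\in B(c,r_i)\mid i]\ge|B(c,r_i)|/(2h)-2\delta_i$. This proves~\eqref{eq:spread} with
$\delta=2/R+2R\theta^{t/2}$, and Lemma~\ref{lem:coinbound} gives
\[
\tstar(P)\ \ge\ \frac58-\frac1{4\cdot6^t}-\frac2R-2R\theta^{t/2}.
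\]
Choosing first $R$ and then $t$ large enough in terms of $\varepsilon$ makes this at least
$\frac58-\varepsilon$.
\end{proof}

The existence of a \decef decomposition is in NP~\cite{LHL26}, so it is NP-complete on SD-EF inputs.
An explicit decomposition can be checked in polynomial time. Hence, unless $\mathrm{NP}=\mathrm{RP}$,
no smaller constant can replace $\frac58$ in Theorem~\ref{thm:algorithm}, even on inputs with
$\tstar(P)\le\frac12$.

\section{Conclusion}

The threshold $1/2$, valid up to four agents, rises to $5/8$ when the number of agents is
unrestricted. One decomposition achieves this value for every profile under which the matrix is
SD-EF. Neither knowledge of the preferences nor SD-efficiency lowers the constant, and it is also the
limit of efficient computation.

Some questions remain open. Our counterexamples are large, and we do not know the least $n$ with
$\lambda_n>\frac12$; by~\cite{LHL26} it is at least five. The two bounds in~\eqref{eq:main} also
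leave the order of $\frac58-\lambda_n$ undetermined. Finally, Theorem~\ref{thm:upper} covers the
outputs of the probabilistic serial rule, but Theorem~\ref{thm:lower} makes no claim about them.
Whether these matrices always have a \decef decomposition, as asked in~\cite{KSSY26}, is not decided
here.

\begin{thebibliography}{99}

\bibitem{BM01}
A.~Bogomolnaia and H.~Moulin.
A new solution to the random assignment problem.
\emph{Journal of Economic Theory} 100(2):295--328, 2001.

\bibitem{FHKS02}
U.~Feige, M.~M. Halld\'orsson, G.~Kortsarz, and A.~Srinivasan.
Approximating the domatic number.
\emph{SIAM Journal on Computing} 32(1):172--195, 2002.

\bibitem{GMW91}
O.~Goldreich, S.~Micali, and A.~Wigderson.
Proofs that yield nothing but their validity or all languages in NP have zero-knowledge proof systems.
\emph{Journal of the ACM} 38(3):690--728, 1991.

\bibitem{Hoe63}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
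\emph{Journal of the American Statistical Association} 58(301):13--30, 1963.

\bibitem{KSSY26}
Y.~Kawase, W.~Suksompong, H.~Sumita, and Y.~Yokoi.
Decomposition envy-freeness in random assignment.
arXiv:2604.16973, 2026.

\bibitem{LHL26}
K.~Li, Y.~He, and Q.~Li.
Envy-free decompositions of random assignments: Settling four agents, and what lies beyond.
arXiv:2609.35192, 2026.

\bibitem{LMRRW24}
K.~Liu, S.~Mohanty, P.~Raghavendra, A.~Rajaraman, and D.~X. Wu.
Locally stationary distributions: A framework for analyzing slow-mixing Markov chains.
arXiv:2405.20849, 2024.

\bibitem{NPS21}
R.~Niazadeh, R.~Paes Leme, and J.~Schneider.
Combinatorial Bernoulli factories.
arXiv:2011.03865. Preliminary version in \emph{Proceedings of STOC}, 2021.

\bibitem{Pet94}
E.~Petrank.
The hardness of approximation: Gap location.
\emph{Computational Complexity} 4:133--157, 1994.

\bibitem{Raz98}
R.~Raz.
A parallel repetition theorem.
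\emph{SIAM Journal on Computing} 27(3):763--803, 1998.

\bibitem{Tut48}
W.~T. Tutte.
The dissection of equilateral triangles into equilateral triangles.
\emph{Proceedings of the Cambridge Philosophical Society} 44:463--482, 1948.

\end{thebibliography}

\end{document}
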